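\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sop}{\mathcal S}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wch}{W^{\mathrm{ch}}}
\newcommand{\Wreg}{W^{\mathrm{reg}}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ol}{\overline}
\newcommand{\step}[2]{\medskip\noindent\textsc{#1. Step: #2.}\par\nopagebreak}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large A direct existence proof for diffuse interface models\\[1mm] of phase separation and damage}\\[3mm]
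Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:}
We give a short proof of the existence theorems of Heinemann and Kraus for multi-component Cahn-Hilliard and Allen-Cahn systems coupled with inhomogeneous elasticity and uni-directional damage. The damage gradient enters the free energy quadratically, and the chemical energy is polynomial or logarithmic. In both cases a weak solution is obtained in a single limit, from an implicit Euler scheme for the unmodified energy. The time increments are selected by the minimization itself, so that comparison with the previous state already gives an asymptotically sharp energy inequality. One cutoff argument treats both the damage constraint and the logarithmic singularity. No higher integrability of the strain is needed, and the logarithmic case therefore extends to mixed boundary conditions.

\section{Introduction}

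An alloy cooled below its critical temperature decomposes into phases, and the resulting stresses can damage the material. Heinemann and Kraus \cite{HK11,HK13} describe both effects by one phase field model. It joins diffusion in an elastic solid, as studied in \cite{Gar05}, with the gradient theory of damage from \cite{FN96}. The main results of \cite{HK13}, Theorems 2.5 and 2.6 there, state that the model has weak solutions for polynomial and for logarithmic chemical energies. Our aim is a simpler proof of these two theorems. We begin by recalling the model.

The body is a bounded Lipschitz domain $\Omega\subseteq\R^n$. The unknowns are the displacement $u$, the concentrations $c=(c_1,\dots,c_N)$, the chemical potential $w$ and the damage variable $z\in[0,1]$, which may only decrease in time. The concentrations lie in $\Sigma=\{x\in\R^N\,|\,\sum_k x_k=1\}$, and $\PP$ denotes the orthogonal projection onto $T\Sigma=\{x\in\R^N\,|\,\sum_k x_k=0\}$. With $e(u)=\frac12(\nabla u+(\nabla u)^t)$, the free energy is
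\[
\E(u,c,z)=\int_\Omega\frac12\mathbf\Gamma\nabla c:\nabla c+\frac12|\nabla z|^2+\Wch(c)+\Wel(e(u),c,z)\dx .
\]
In $\Omega_T=(0,T)\times\Omega$ one seeks a solution of
\begin{equation}\label{S0}\tag{$S_0$}
\left\{
\begin{aligned}
&\partial_t c=-\Sop w,\\
&w=\PP\big(-\mathrm{div}(\mathbf\Gamma\nabla c)+\Wch_{,c}(c)+\Wel_{,c}(e(u),c,z)\big),\\
&\mathrm{div}\,\Wel_{,e}(e(u),c,z)=0,\\
&0\in\beta\partial_t z-\alpha+\partial I_{(-\infty,0]}(\partial_t z)-\Delta z+\Wel_{,z}(e(u),c,z)+\partial I_{[0,\infty)}(z).
\end{aligned}
\right.
\end{equation}
Here $I$ denotes an indicator function, and $\Sop$ is given in terms of a mobility matrix $\mathbb M$ by
\[
\langle\Sop w,\zeta\rangle=\int_\Omega\mathbb M\nabla w:\nabla\zeta\dx\quad\text{(Cahn-Hilliard)},\qquad
\langle\Sop w,\zeta\rangle=\int_\Omega\mathbb Mw\cdot\zeta\dx\quad\text{(Allen-Cahn)}.
\]
One prescribes $c(0)=c^0$, $z(0)=z^0$ and $u=b$ on a part $D$ of the boundary. All other boundary conditions are the natural ones.

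The proof in \cite{HK13} overcomes three difficulties, each by a regularization.
\begin{itemize}
\item A weak solution must satisfy an energy inequality with the full dissipation, whereas the usual incremental minimization gives only half of its quadratic part. The rest is recovered by a discrete chain rule. Since $\Wel_{,c}$ and $\Wel_{,z}$ are merely integrable, a term $\frac\varepsilon4|\nabla u|^4$ and a viscosity in $c$ are added for this purpose.
\item Test functions respecting $z\ge0$ are constructed by an approximation lemma from \cite{HK11} that relies on the continuity of $z$. This calls for a term $\frac\varepsilon p|\nabla z|^p$ with $p>n$.
\item The logarithm is smoothed as in \cite{EL91,Gar05}. The smoothing is removed by means of a higher integrability theorem for the strain, proved with a reverse H\"older inequality under the assumption $D=\partial\Omega$.
\end{itemize}
Altogether three successive limits are taken. Regularizations of this kind also underlie the later results \cite{BHKS15,RR15} on related systems. An $H^1$ damage variable is treated directly in \cite{BM14,KN19}, for the Ambrosio-Tortorelli functional and for quadratic energies, respectively.

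We leave the energy unchanged and take one limit. This is made possible by two observations.

The first concerns the time increment. If a step of length $d$ is penalized by a multiple of $d^{\,p}$, comparison with the previous state yields the fraction $1/p$ of the dissipation. For $1<p<2$ the minimizer is still an ordinary implicit Euler step, with a time increment that depends on $d$. We take $p=1+h$ and let $h\searrow0$ (Lemma \ref{lem:step}). The energy inequality then follows from lower semicontinuity, without any chain rule.

The second concerns the constraints. A function $y\ge0$ can always be lowered in the direction $\varphi\min\{1,y/\delta\}$, $\varphi\ge0$, and the derivative of the cutoff contributes a term of favourable sign. For $y=z$ this gives the damage inequality. For $y=c_k$ it gives $N$ inequalities whose left hand sides sum to zero, so that all of them are equations (Lemma \ref{lem:log}). This argument needs only $L^1$ data.

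The notion of solution, the use of incremental minimization and the form of the multiplier for $z\ge0$ are taken from \cite{HK11,HK13}. The classical way to sharpen a discrete energy inequality is De Giorgi's variational interpolant \cite{AGS08}; see \cite{JST19} for other schemes designed for this purpose. Penalties of degree one are familiar from Ekeland's principle \cite{Eke74}, solution-dependent time increments occur in \cite{EM06}, and gradient flows with different exponents are related by a change of time in \cite{Shi24}. We are not aware of an earlier statement of Lemma \ref{lem:step}. Testing with bounded monotone functions of the solution is a standard device for $L^1$ data \cite{BS73}, and its compatibility with $\PP$ for $\mathbf\Gamma=\gamma\,\mathrm{Id}$ is already exploited in \cite{EL91,Gar05}. Our bound for the mean of $w$ is the well-known argument from \cite{KNP95}.

Section 2 contains the weak formulation and the theorems. In Section 3 we construct time-discrete solutions and extract a limit, for both chemical energies at once. Sections 4 and 5 identify this limit as a weak solution in the polynomial and in the logarithmic case. Apart from textbook facts on Sobolev spaces and Korn's inequality, the proofs use no outside results.

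\textit{Notation.}\\[0.3em]
\begin{tabular}{ll}
$H^1(\Omega;B)$, $L^2(\Omega;B)$ & functions with values in the set $B$ almost everywhere\\
$H^1_+(\Omega)$, $H^1_-(\Omega)$ & non-negative and non-positive functions in $H^1(\Omega)$\\
$H^1_D(\Omega;\R^n)$ & functions in $H^1(\Omega;\R^n)$ with zero trace on $D$\\
$G$ & the Gibbs simplex $\{x\in\Sigma\,|\,x_k\ge0\text{ for all }k\}$\\
$\mathbf e_k$, $\mathbf 1$ & the $k$-th unit vector and the vector $(1,\dots,1)$ in $\R^N$\\
$\|\cdot\|$, $(\cdot,\cdot)$ & norm and scalar product of $L^2(\Omega)$\\
$\ol f$, $[f]^+$, $\chi_A$ & mean over $\Omega$, positive part, characteristic function
\end{tabular}

\section{Existence theorem}
\subsection{Weak formulation}

We use the notion of solution from \cite[Definition 2.3]{HK13}. Derivatives of $\Wel$ written without arguments are evaluated at $(e(u),c,z)$.

\begin{definition}[Weak solution]\label{def:weak}
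A quadruple $(u,c,w,z)$ is a weak solution of \eqref{S0} with data $b,c^0,z^0$ if it has the following properties.
\begin{enumerate}
\item[(i)] $u\in L^\infty(0,T;H^1(\Omega;\R^n))$ with $u=b$ on $(0,T)\times D$; $c\in L^\infty(0,T;H^1(\Omega;\R^N))$ with $c\in\Sigma$ a.e.; $z\in L^\infty(0,T;H^1_+(\Omega))\cap H^1(0,T;L^2(\Omega))$ with $z(0)=z^0$ and $\partial_tz\le0$; and $w\in L^2(0,T;H^1(\Omega;\R^N))$ for Cahn-Hilliard systems, $w\in L^2(\Omega_T;\R^N)$ for Allen-Cahn systems.
\item[(ii)] For all $\zeta\in L^2(0,T;H^1(\Omega;\R^N))$ with $\partial_t\zeta\in L^2(\Omega_T;\R^N)$ and $\zeta(T)=0$,
\[
\int_{\Omega_T}(c-c^0)\cdot\partial_t\zeta\dx\dt=\int_0^T\langle\Sop w,\zeta\rangle\dt .
\]
\item[(iii)] For a.e.\ $t$ and all $\zeta\in H^1(\Omega;\R^N)\cap L^\infty(\Omega;\R^N)$,
\[
\int_\Omega w\cdot\zeta\dx=\int_\Omega\PP\mathbf\Gamma\nabla c:\nabla\zeta+\PP\big(\Wch_{,c}(c)+\Wel_{,c}\big)\cdot\zeta\dx .
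\]
\item[(iv)] For a.e.\ $t$ and all $\zeta\in H^1_D(\Omega;\R^n)$, $\ \int_\Omega\Wel_{,e}:e(\zeta)\dx=0$.
\item[(v)] For a.e.\ $t$ there is $r(t)\in(H^1(\Omega)\cap L^\infty(\Omega))^\star$ such that
\begin{align*}
\int_\Omega\nabla z\cdot\nabla\zeta+(\Wel_{,z}-\alpha+\beta\partial_tz)\zeta\dx&\ge-\langle r(t),\zeta\rangle&&\text{for all }\zeta\in H^1_-(\Omega)\cap L^\infty(\Omega),\\
\langle r(t),z(t)-\zeta\rangle&\ge0&&\text{for all }\zeta\in H^1_+(\Omega)\cap L^\infty(\Omega).
\end{align*}
\item[(vi)] For a.e.\ $t$,
\begin{align*}
&\E(u(t),c(t),z(t))+\alpha\int_\Omega(z^0-z(t))\dx+\int_0^t\beta\|\partial_tz\|^2+\langle\Sop w,w\rangle\ds\\
&\qquad\le\E(u^0,c^0,z^0)+\int_{\Omega_t}\Wel_{,e}:e(\partial_tb)\dx\ds ,
\end{align*}
where $u^0$ is the minimizer of $\E(\cdot,c^0,z^0)$ on $b(0)+H^1_D(\Omega;\R^n)$.
\end{enumerate}
\end{definition}

\subsection{Assumptions and main results}

The hypotheses are those of \cite[Section 2.2]{HK13}.
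\begin{enumerate}
\item[(i)] \textit{Setting.} $n\ge1$, $N\ge2$ and $\alpha,\beta,T>0$. The set $\Omega\subseteq\R^n$ is a bounded Lipschitz domain, and $D\subseteq\partial\Omega$ is measurable with $\mathcal H^{n-1}(D)>0$.
\item[(ii)] \textit{Energy densities.} The function $\Wel\in C^1(\R^{n\times n}\times\R^N\times\R)$ is non-negative. For some $\eta,C>0$, all $c\in\R^N$, all $z\in[0,1]$ and all matrices $e,e_1,e_2$, symmetric except in (A1),
\begin{align}
&\Wel(e,c,z)=\Wel(e^t,c,z),\tag{A1}\\
&\Wel(e,c,z)\le C(|e|^2+|c|^2+1),\tag{A2}\\
&\eta|e_1-e_2|^2\le\big(\Wel_{,e}(e_1,c,z)-\Wel_{,e}(e_2,c,z)\big):(e_1-e_2),\tag{A3}\\
&|\Wel_{,e}(e_1+e_2,c,z)|\le C(\Wel(e_1,c,z)+|e_2|+1),\tag{A4}\\
&|\Wel_{,c}(e,c,z)|\le C(|e|^2+|c|^2+1),\tag{A5}\\
&|\Wel_{,z}(e,c,z)|\le C(|e|^2+|c|^2+1).\tag{A6}
\end{align}
The chemical energy is either a function $W^{\mathrm{ch,pol}}\in C^1(\R^N)$ that is bounded below and satisfies
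\begin{equation}
|W^{\mathrm{ch,pol}}_{,c}(c)|\le C(|c|^\mu+1),\tag{A7}
\end{equation}
where $\mu=2^\star/2=n/(n-2)$ for $n\ge3$ and $\mu\in[1,\infty)$ is arbitrary for $n\le2$, or it is
\begin{equation}
W^{\mathrm{ch,log}}(c)=\theta\sum_{k=1}^Nc_k\log c_k+\frac12c\cdot Ac,\qquad\theta>0,\quad A\in\R^{N\times N}_{\mathrm{sym}}.\tag{A8}
\end{equation}
\item[(iii)] \textit{Tensors.} The matrix $\mathbb M$ is symmetric, positive definite on $T\Sigma$, and $\mathbb M\mathbf 1=0$. The tensor $\mathbf\Gamma\in\mathcal L(\R^{N\times n};\R^{N\times n})$ is symmetric and positive definite.
\end{enumerate}

\begin{theorem}[Existence theorem - polynomial case]\label{thm:pol}
Under these assumptions, let $\Wch=W^{\mathrm{ch,pol}}$ and
\[
b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\R^n)),\qquad c^0\in H^1(\Omega;\Sigma),\qquad z^0\in H^1(\Omega;[0,1]).
\]
Then \eqref{S0} has a weak solution, both in the Cahn-Hilliard and in the Allen-Cahn case.
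\end{theorem}

\begin{theorem}[Existence theorem - logarithmic case]\label{thm:log}
Under the same assumptions, let $\Wch=W^{\mathrm{ch,log}}$ and $\mathbf\Gamma=\gamma\,\mathrm{Id}$ with $\gamma>0$. Let $b,c^0,z^0$ be as in Theorem \ref{thm:pol}, with $c^0_k>0$ a.e.\ for all $k$. Then \eqref{S0} has a weak solution, both in the Cahn-Hilliard and in the Allen-Cahn case. It satisfies $c_k>0$ a.e.\ in $\Omega_T$ and $\log c_k(t)\in L^1(\Omega)$ for a.e.\ $t$ and all $k$.
\end{theorem}

\begin{remark}
In contrast to \cite[Theorem 2.6]{HK13}, Theorem \ref{thm:log} does not require $D=\partial\Omega$. Its proof uses (A2)--(A6) only for $c\in G$, which covers the variant in \cite[Remark 2.7]{HK13}. In both theorems, (iv) and (vi) hold for every $t\in[0,T]$, and (v) holds with
\begin{equation}\label{eq:r}
r=-\chi_{\{z=0\}}[\Wel_{,z}]^+ .
\end{equation}
\end{remark}

\section{Time-discrete solutions of \eqref{S0} and their convergence}

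To treat both cases together, we write $\Wch=L+\Wreg$ on a closed convex set $K$:
\begin{align*}
&\text{polynomial case:}&&K=\Sigma,&&L=0,&&\Wreg=W^{\mathrm{ch,pol}},\\
&\text{logarithmic case:}&&K=G,&&L(c)=\theta\textstyle\sum_kc_k\log c_k,&&\Wreg(c)=\tfrac12c\cdot Ac,
\end{align*}
with $0\log0=0$. On $K$, the function $L$ is convex, continuous and bounded, and $\Wreg$ is bounded below and satisfies (A7). Recall that $H^1(\Omega)$ embeds compactly into $L^{\mu+1}(\Omega)$, and that Korn's inequality $\|v\|_{H^1}\le C\|e(v)\|$ holds on $H^1_D(\Omega;\R^n)$. Constants $C$ depend only on the data, and never on the discretization parameter $h\in(0,1)$.

\step{1}{collecting properties of the energy}

\begin{lemma}[Elastic energy]\label{lem:el}
Consider only functions $c,c_j$ with values in $K$ and $z,z_j$ with values in $[0,1]$, and symmetric strains.
\begin{enumerate}
\item[(i)] $|\Wel_{,e}(e,c,z)|\le C(|e|+|c|+1)$ and $|e|^2\le C(\Wel(e,c,z)+|c|^2+1)$.
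\item[(ii)] If $(e_j,c_j,z_j)\to(e,c,z)$ in $L^2(\Omega)$, then the corresponding values of $\Wel$, $\Wel_{,c}$, $\Wel_{,z}$ converge in $L^1(\Omega)$, and those of $\Wel_{,e}$ converge in $L^2(\Omega)$.
\item[(iii)] For $(b,c,z)\in H^1\times L^2\times L^2$, the functional $\int_\Omega\Wel(e(u),c,z)\dx$ has a unique minimizer $u=U(b,c,z)$ on $b+H^1_D(\Omega;\R^n)$. It solves the equation in Definition \ref{def:weak}\,(iv), and $U$ is continuous with values in $H^1(\Omega;\R^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $W=\Wel(\cdot,c,z)$. By (A3), $W-\frac\eta2|\cdot|^2$ is convex on symmetric matrices. For symmetric $\tilde e$ with $|\tilde e|=R:=|e|+|c|+1$, (A2) gives
\[
W_{,e}(e):\tilde e\le W(e+\tilde e)-W(e)\le CR^2 .
\]
Since $W_{,e}(e)$ is symmetric by (A1), this is the first bound. The second follows from (A2) and $0\le W(e/2)\le\frac12W(e)+\frac12W(0)-\frac\eta8|e|^2$.

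(ii) This is the continuity of superposition operators under the growth bounds (A2), (A5), (A6) and (i).

(iii) The functional is of class $C^1$, strictly convex and coercive by (i), (ii), (A3) and Korn's inequality. Let $(b_j,c_j,z_j)\to(b,c,z)$, with minimizers $u_j$ and $u$, and put $\tilde u_j=u+b_j-b$. Then $u_j-\tilde u_j\in H^1_D$ may be used in the equations for $u_j$ and for $u$. With (A3) we get
\[
\eta\|e(u_j-\tilde u_j)\|^2\le\int_\Omega\big(\Wel_{,e}(e(u),c,z)-\Wel_{,e}(e(\tilde u_j),c_j,z_j)\big):e(u_j-\tilde u_j)\dx .
\]
The difference of the stresses tends to zero in $L^2$ by (ii). Hence $u_j\to u$ in $H^1$.
\end{proof}

We subtract the boundary datum from $u$ and include the linear part of the dissipation in the energy. For $q=(v,c,z)$ in the closed convex set $\mathcal Q=H^1_D(\Omega;\R^n)\times H^1(\Omega;K)\times H^1(\Omega;[0,1])$ let
\[
\F(t,q)=\E(v+b(t),c,z)+\alpha\int_\Omega(1-z)\dx+C_0,\qquad C_0=1-|\Omega|\inf_K\Wch .
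\]
Then $1\le\F<\infty$. By Lemma \ref{lem:el}\,(i) and the inequalities of Korn and Poincar\'e,
\begin{equation}\label{eq:coerc}
\|q\|_{H^1}^2\le C\big(\F(t,q)+|\ol c|^2\big).
\end{equation}
Moreover, $\F(t,\cdot)$ is weakly sequentially lower semicontinuous on $\mathcal Q$. Indeed, the gradient terms are convex, Fatou's lemma applies to $\Wch$, and for the elastic term we combine Lemma \ref{lem:el}\,(ii) with
\[
\Wel(e_j,c_j,z_j)\ge\Wel(e,c_j,z_j)+\Wel_{,e}(e,c_j,z_j):(e_j-e).
\]
Finally, $\F(\cdot,q)$ is absolutely continuous, and (A4) with $e_2=0$ shows
\begin{equation}\label{eq:power}
\partial_t\F(t,q)=\int_\Omega\Wel_{,e}(e(v+b(t)),c,z):e(\partial_tb(t))\dx,\qquad|\partial_t\F(t,q)|\le\Lambda(t)\F(t,q),
\end{equation}
where $\Lambda=C\|\partial_tb\|_{W^{1,\infty}}\in L^1(0,T)$.

\step{2}{selecting the time increment}

The next lemma supplies an implicit Euler step for which the usual factor $\frac12$ in the energy estimate is improved to $\frac1{1+h}$.

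\begin{lemma}[A step with almost full dissipation]\label{lem:step}
For each $h\in(0,1)$ there is $\tau_*=\tau_*(h)\in(0,1)$ with the following property. Let $X$ be a weakly closed subset of a Hilbert space. Let $F,d:X\to[0,\infty)$ be weakly sequentially lower semicontinuous, let $F+d$ have bounded sublevel sets, and let $q^-\in X$ satisfy $d(q^-)=0$. Then there are $\tau>0$ and a minimizer $q$ of $F+\frac1{2\tau}d^2$ on $X$ such that
\begin{equation}\label{eq:step}
F(q)+\frac1{1+h}\,\frac{d(q)^2}{\tau}\le F(q^-)+h\tau_*,\qquad\tau_*\le\tau\le2h\big(1+F(q^-)\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $\rho\in(0,1)$ by $\rho^{2h}=h^3$, and put
\[
\tau_*=h\rho^{1-h},\qquad\Phi(s)=\frac{(s+\rho^2)^{(1+h)/2}}{h(1+h)}\quad(s\ge0).
\]
The function $\Phi$ is continuous, increasing, unbounded and concave. By the direct method, $F+\Phi(d^2)$ has a minimizer $q$. Set $y=(d(q)^2+\rho^2)^{1/2}$ and $\tau=hy^{1-h}\ge\tau_*$. Then
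\[
\Phi'(d(q)^2)=\frac1{2\tau},\qquad\Phi(d(q)^2)=\frac{y^2}{(1+h)\tau},\qquad\Phi(0)\le\frac{\rho^{1+h}}h=h\tau_* .
\]
For every $\tilde q\in X$, minimality and concavity give
\[
F(q)-F(\tilde q)\le\Phi(d(\tilde q)^2)-\Phi(d(q)^2)\le\frac{d(\tilde q)^2-d(q)^2}{2\tau}.
\]
Thus $q$ minimizes $F+\frac1{2\tau}d^2$. The comparison $F(q)+\Phi(d(q)^2)\le F(q^-)+\Phi(0)$ implies the first inequality in \eqref{eq:step}. It also implies $y^{1+h}\le2F(q^-)+1$, so that $\tau\le h(1+y^{1+h})\le2h(1+F(q^-))$.
\end{proof}

\step{3}{constructing time-discrete solutions}

Let $V=H^1(\Omega;T\Sigma)$ for Cahn-Hilliard systems and $V=L^2(\Omega;T\Sigma)$ for Allen-Cahn systems. The form
\[
a_h(w,\zeta)=\langle\Sop w,\zeta\rangle+h(w,\zeta)
\]
is an equivalent scalar product on $V$; the second term spares us a mass constraint. For $f\in L^2(\Omega;T\Sigma)$ define $\mathcal G_hf\in V$ by $a_h(\mathcal G_hf,\zeta)=(f,\zeta)$ for all $\zeta\in V$, and put $|f|_h^2=(f,\mathcal G_hf)=a_h(\mathcal G_hf,\mathcal G_hf)$. The form $a_h$ is bounded uniformly in $h$, and $V$ contains the constants in $T\Sigma$. Hence, for $f\in H^1(\Omega;T\Sigma)$,
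\begin{equation}\label{eq:dual}
\|f\|_{V^\star}\le C|f|_h,\qquad|\ol f|\le C\|f\|_{V^\star},\qquad\|f\|^2\le\|f\|_{V^\star}\|f\|_{H^1}.
\end{equation}

Start with $t_0=0$ and $q^0=(u^0-b(0),c^0,z^0)$. As long as $t_{m-1}<T$, apply Lemma \ref{lem:step} with $q^-=q^{m-1}$ and
\[
X=\{q\in\mathcal Q\,|\,z\le z^{m-1}\},\qquad F=\F(t_{m-1},\cdot),\qquad d(q)^2=|c-c^{m-1}|_h^2+\beta\|z-z^{m-1}\|^2 .
\]
The sublevel sets of $F+d$ are bounded by \eqref{eq:coerc} and \eqref{eq:dual}. We obtain $\tau_m$ and $q^m=(v^m,c^m,z^m)$, and we set
\[
t_m=t_{m-1}+\tau_m,\qquad w^m=-\mathcal G_h\Big(\frac{c^m-c^{m-1}}{\tau_m}\Big).
\]
Since $\tau_m\ge\tau_*$, the procedure stops at an index $M$ with $t_{M-1}<T\le t_M$, and $M\tau_*\le T+1$.

On $(t_{m-1},t_m]$ let $q_h=(v_h,c_h,z_h)=q^m$, $w_h=w^m$, $b_h=b(t_{m-1})$ and $u_h=v_h+b_h$. At $t=0$ let $q_h=q^0$ and $b_h=b(0)$. Let $\hat c_h,\hat z_h$ be the piecewise affine interpolants on $[0,t_M]$. We abbreviate
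\begin{gather*}
g_h=\Wreg_{,c}(c_h)+\Wel_{,c}(e(u_h),c_h,z_h),\qquad f_h=\Wel_{,z}(e(u_h),c_h,z_h)-\alpha+\beta\partial_t\hat z_h,\\
\mathcal D_h=a_h(w_h,w_h)+\beta\|\partial_t\hat z_h\|^2=|\partial_t\hat c_h|_h^2+\beta\|\partial_t\hat z_h\|^2 .
\end{gather*}

We shall use the cutoff $\psi_\delta(s)=\min\{1,s/\delta\}$, $\delta>0$. If $y\in H^1_+(\Omega)$ and $\varphi\in H^1_+(\Omega)\cap L^\infty(\Omega)$, then $\varphi\psi_\delta(y)\in H^1(\Omega)\cap L^\infty(\Omega)$, and since $\psi_\delta$ is nondecreasing,
\begin{equation}\label{eq:cut}
0\le\varphi\psi_\delta(y)\le\delta^{-1}\|\varphi\|_{L^\infty}\,y,\qquad\nabla y\cdot\nabla\big(\varphi\psi_\delta(y)\big)\ge\psi_\delta(y)\nabla y\cdot\nabla\varphi .
\end{equation}

\begin{lemma}[Euler-Lagrange conditions, energy inequality]\label{lem:EL}
We have $u_h=U(b_h,c_h,z_h)$ on $[0,T]$. At every time in $(0,T)$ other than the nodes,
\begin{gather}
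(\partial_t\hat c_h,\zeta)=-a_h(w_h,\zeta)\qquad\text{for all }\zeta\in H^1(\Omega;\R^N),\label{eq:d1}\\
\int_\Omega\mathbf\Gamma\nabla c_h:\nabla\zeta+(g_h-w_h)\cdot\zeta+L(c_h+\zeta)-L(c_h)\dx\ge0\label{eq:d2}
\end{gather}
for all $\zeta\in H^1(\Omega;\R^N)\cap L^\infty(\Omega;\R^N)$ with $c_h+\zeta\in K$ a.e., and
\begin{equation}\label{eq:d3}
\int_\Omega\psi_\delta(z_h)\big(\nabla z_h\cdot\nabla\varphi+f_h\varphi\big)\dx\le0
\end{equation}
for all $\varphi\in H^1_+(\Omega)\cap L^\infty(\Omega)$ and $\delta>0$. For $t\in(t_{m-1},t_m]$ with $t\le T$,
\begin{equation}\label{eq:d4}
\F(t,q_h(t))+\frac1{1+h}\int_0^{t_m}\mathcal D_h\ds\le\F(0,q^0)+h(T+1)+\int_0^t\partial_t\F(s,q_h(s))\ds .
\end{equation}
\end{lemma}

\begin{proof}
The state $q^m$ minimizes $\F(t_{m-1},\cdot)+\frac1{2\tau_m}d^2$ on $X$. As $d$ does not depend on $v$, the first claim follows. Equation \eqref{eq:d1} is the definition of $w^m$ when $\zeta\in V$, and both sides are unchanged if $\zeta$ is replaced by $\PP\zeta$.

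For \eqref{eq:d2}, replace $c^m$ by $c^m+s\zeta$ with $0<s<1$, and use
\[
L(c^m+s\zeta)-L(c^m)\le s\big(L(c^m+\zeta)-L(c^m)\big).
\]
Divide by $s$ and let $s\searrow0$. The other terms are differentiable by (A5) and (A7), because $\zeta$ is bounded. The derivative of the penalty is $-(w^m,\zeta)$.

For \eqref{eq:d3}, put $\zeta=\varphi\psi_\delta(z^m)$. By \eqref{eq:cut}, $0\le z^m-s\zeta\le z^{m-1}$ for small $s>0$. Differentiating at $s=0$, which (A6) permits, we find $\int_\Omega\nabla z^m\cdot\nabla\zeta+f_h\zeta\dx\le0$. Now apply the second inequality in \eqref{eq:cut}.

Finally, \eqref{eq:step} reads
\[
\F(t_{j-1},q^j)+\frac1{1+h}\int_{t_{j-1}}^{t_j}\mathcal D_h\ds\le\F(t_{j-1},q^{j-1})+h\tau_* .
\]
Insert $\F(t_{j-1},q^j)=\F(t',q^j)-\int_{t_{j-1}}^{t'}\partial_t\F(s,q^j)\ds$ with $t'=\min\{t_j,t\}$, and sum over $j\le m$. Since $m\tau_*\le T+1$, this gives \eqref{eq:d4}.
\end{proof}

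\step{4}{a-priori estimates and convergence}

\begin{lemma}[A-priori estimates]\label{lem:apriori}
For all sufficiently small $h$ we have $\max_m\tau_m\le Ch$ and
\[
\sup_{t\in[0,T]}\big(\F(t,q_h(t))+\|q_h(t)\|_{H^1}+\|g_h(t)\|_{L^1}\big)+\int_0^{t_M}\|\partial_t\hat c_h\|_{V^\star}^2+\|\partial_t\hat z_h\|^2\dt+\int_0^T\|w_h\|_V^2\dt\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:d4}, \eqref{eq:power} and Gronwall's lemma, $\F(t,q_h(t))\le C$ on $[0,T]$ and $\int_0^{t_M}\mathcal D_h\dt\le C$. Then \eqref{eq:step} gives $\tau_m\le Ch$, and in particular $t_M\le C$. By \eqref{eq:dual} the time derivatives are bounded as claimed, and hence so are the means $\ol{c^m}$. Now \eqref{eq:coerc} bounds $q_h$, and (A5), (A7) bound $g_h$.

For Allen-Cahn systems, $\|w_h\|_V^2\le C\mathcal D_h$. For Cahn-Hilliard systems, $\|\nabla w_h\|^2+h\|w_h\|^2\le C\mathcal D_h$, and it remains to estimate $\ol{w_h}$. Fix $t$ and let $\xi\in T\Sigma$ with $|\xi|\le\sigma$. In the polynomial case take $\sigma=1$ and $\zeta=\xi$. In the logarithmic case take
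\[
\sigma=\tfrac12\min_k\ol{c_k^0}>0,\qquad\zeta=\xi+\ol{c_h}-c_h .
\]
Testing the definition of $w^m$ with constants gives $\ol{c^m}-\ol{c^{m-1}}=-h\tau_m\ol{w^m}$, whence $|\ol{c_h}-\ol{c^0}|\le C\sqrt h$. For small $h$, all components of $\ol{c_h}$ are therefore at least $\sigma$, and $c_h+\zeta\in G$.

In both cases $\zeta$ is admissible in \eqref{eq:d2}, has mean $\xi$, and is bounded in $H^1\cap L^\infty$ independently of $h$ and $t$. So \eqref{eq:d2} yields $(w_h,\zeta)\le C$, and by Poincar\'e's inequality
\[
|\Omega|\,\ol{w_h}\cdot\xi=(w_h,\zeta)-(w_h-\ol{w_h},\zeta)\le C(1+\|\nabla w_h\|).
\]
Since $\ol{w_h}\in T\Sigma$, maximizing over $\xi$ completes the proof.
\end{proof}

\begin{lemma}[Convergence properties]\label{lem:conv}
There are a sequence $h\searrow0$ and a quadruple $(u,c,w,z)$ satisfying Definition \ref{def:weak}\,(i), with $c\in K$ and $w\in T\Sigma$ a.e., such that:
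\begin{enumerate}
\item[(i)] $c_h,\hat c_h\to c$ and $z_h,\hat z_h\to z$ in $L^2(\Omega)$, uniformly on $[0,T]$; moreover $c_h\rightharpoonup c$ and $z_h\rightharpoonup z$ in $H^1(\Omega)$ for every $t$, and in $L^2(0,T;H^1(\Omega))$;
\item[(ii)] $\partial_t\hat z_h\rightharpoonup\partial_tz$ in $L^2(\Omega_T)$ and $w_h\rightharpoonup w$ in $L^2(0,T;V)$;
\item[(iii)] $u_h(t)\to u(t)=U(b(t),c(t),z(t))$ and $v_h(t)\to u(t)-b(t)$ in $H^1(\Omega;\R^n)$ for every $t$;
\item[(iv)] $g_h\to g:=\Wreg_{,c}(c)+\Wel_{,c}$ and $\Wel_{,z}(e(u_h),c_h,z_h)\to\Wel_{,z}$ in $L^1(\Omega_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori} and the last inequality in \eqref{eq:dual}, the functions $\hat c_h(t),\hat z_h(t)$ are bounded in $H^1(\Omega)$, and
\[
\|\hat c_h(t)-\hat c_h(s)\|+\|\hat z_h(t)-\hat z_h(s)\|\le C|t-s|^{1/4}\qquad(s,t\in[0,t_M]).
\]
In particular $\|c_h-\hat c_h\|+\|z_h-\hat z_h\|\le Ch^{1/4}$. The theorems of Rellich and Arzel\`a-Ascoli, together with weak compactness, give (i) and (ii). The constraints on $c$ and $z$ and the initial values are preserved in the limit.

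We define $u$ by the formula in (iii). It is continuous in time with values in $H^1$ by Lemma \ref{lem:el}\,(iii). Since $b_h(t)\to b(t)$, the same lemma gives the convergence in (iii). For each $t$, the functions in (iv) converge in $L^1(\Omega)$ by Lemma \ref{lem:el}\,(ii), (A7) and the compact embedding into $L^{\mu+1}(\Omega)$. Their $L^1(\Omega)$ norms are uniformly bounded, so (iv) follows by dominated convergence in time.
\end{proof}

\section{Existence of weak solutions of \eqref{S0} - polynomial case}

From now on $(u,c,w,z)$ is the limit from Lemma \ref{lem:conv}. To pass to the limit in \eqref{eq:d2} and \eqref{eq:d3}, we multiply by a weight $0\le\omega\in L^\infty(0,T)$ and integrate in time. Since $\omega$ is arbitrary, the limit relation then holds for a.e.\ $t$, for each fixed test function.

The exceptional set of times can be chosen independently of the test function. Indeed, for each $R\in\mathbb N$ the test functions bounded by $R$ form a separable metric space under the $H^1$ distance, and our integrals over $\Omega$ are continuous on this space by dominated convergence. We refer to this argument as \emph{localization in time}.

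\begin{proposition}\label{prop:common}
For either chemical energy, $(u,c,w,z)$ satisfies (i), (ii), (iv), (v) and (vi) of Definition \ref{def:weak}.
\end{proposition}

\begin{proof}
Properties (i) and (iv) are contained in Lemma \ref{lem:conv}.

(ii) Integrating \eqref{eq:d1} by parts in time gives
\[
\int_{\Omega_T}(\hat c_h-c^0)\cdot\partial_t\zeta\dx\dt=\int_0^T\langle\Sop w_h,\zeta\rangle+h(w_h,\zeta)\dt ,
\]
and we let $h\searrow0$.

(v) Put $f=\Wel_{,z}-\alpha+\beta\partial_tz$, and fix $\varphi\in H^1_+(\Omega)\cap L^\infty(\Omega)$ and $\delta>0$. The factors $\psi_\delta(z_h)$ are bounded by $1$ and converge to $\psi_\delta(z)$ in measure on $\Omega_T$. The functions $\nabla z_h$ and $\partial_t\hat z_h$ converge weakly in $L^2(\Omega_T)$, and the elastic part of $f_h$ converges strongly in $L^1(\Omega_T)$. Hence \eqref{eq:d3} yields
\[
\int_{\Omega_T}\omega\,\psi_\delta(z)\big(\nabla z\cdot\nabla\varphi+f\varphi\big)\dx\dt\le0 .
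\]
As $\delta\searrow0$, we have $\psi_\delta(z)\to\chi_{\{z>0\}}$, and $\nabla z=0$ a.e.\ on $\{z=0\}$. Since $f\le[\Wel_{,z}]^+$, localization in time gives
\[
\int_\Omega\nabla z\cdot\nabla\varphi+f\varphi\dx\le\int_{\{z(t)=0\}}f\varphi\dx\le\int_{\{z(t)=0\}}[\Wel_{,z}]^+\varphi\dx .
\]
With $\zeta=-\varphi$ and $r(t)\in L^1(\Omega)$ from \eqref{eq:r}, this is the first inequality in (v). The second holds because $r\le0$ and $rz=0$.

(vi) Let $q=(u-b,c,z)$ and $t\in(0,T]$. By \eqref{eq:power}, Lemma \ref{lem:conv} and Lemma \ref{lem:el}\,(ii), we have $\partial_t\F(s,q_h(s))\to\partial_t\F(s,q(s))$ for a.e.\ $s$, with the majorant $C\Lambda(s)$. On the left hand side of \eqref{eq:d4} we use $t_m\ge t$, $\mathcal D_h\ge\langle\Sop w_h,w_h\rangle+\beta\|\partial_t\hat z_h\|^2$ and weak lower semicontinuity. The result is
\[
\F(t,q(t))+\int_0^t\langle\Sop w,w\rangle+\beta\|\partial_tz\|^2\ds\le\F(0,q^0)+\int_0^t\partial_t\F(s,q(s))\ds ,
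\]
which is (vi).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
Only (iii) remains. Here $K=\Sigma$ and $L=0$. For bounded $\zeta\in H^1(\Omega;\R^N)$, both $\PP\zeta$ and $-\PP\zeta$ are admissible in \eqref{eq:d2}. Therefore
\[
\int_\Omega w_h\cdot\zeta\dx=\int_\Omega\PP\mathbf\Gamma\nabla c_h:\nabla\zeta+\PP g_h\cdot\zeta\dx .
\]
Lemma \ref{lem:conv} and localization in time give (iii).
\end{proof}

\section{Existence of weak solutions of \eqref{S0} - logarithmic case}

Now $K=G$ and $\mathbf\Gamma=\gamma\,\mathrm{Id}$. In the limit, \eqref{eq:d2} gives a variational inequality on the simplex. The following stationary lemma turns it into an equation. We write $\log c=(\log c_1,\dots,\log c_N)$.

\begin{lemma}\label{lem:log}
Let $\ell\in L^1(\Omega;\R^N)$ and $c\in H^1(\Omega;G)$ satisfy
\begin{equation}\label{eq:VI}
\int_\Omega\gamma\nabla c:\nabla(\tilde c-c)+\ell\cdot(\tilde c-c)+L(\tilde c)-L(c)\dx\ge0\qquad\text{for all }\tilde c\in H^1(\Omega;G).
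\end{equation}
Then $c_k>0$ a.e.\ and $\log c_k\in L^1(\Omega)$ for all $k$. Moreover,
\[
\int_\Omega\gamma\nabla c:\nabla\zeta+\PP(\ell+\theta\log c)\cdot\zeta\dx=0\qquad\text{for all }\zeta\in H^1(\Omega;\R^N)\cap L^\infty(\Omega;\R^N).
\]
\end{lemma}

\begin{proof}
Let $c+\zeta\in H^1(\Omega;G)$. By convexity, the quotients $s^{-1}(L(c+s\zeta)-L(c))$, $0<s\le1$, are bounded above by a constant and decrease as $s\searrow0$. Since $\sum_k\zeta_k=0$, their limit is $\theta\zeta\cdot\log c\in[-\infty,\infty)$, with $\log0=-\infty$ and $0\log0=0$. Taking $\tilde c=c+s\zeta$ in \eqref{eq:VI}, we obtain by monotone convergence
\begin{equation}\label{eq:VI2}
\int_\Omega\gamma\nabla c:\nabla\zeta+\ell\cdot\zeta+\theta\zeta\cdot\log c\dx\ge0 .
\end{equation}
For $\zeta=\frac1N\mathbf 1-c$ we have $\theta\zeta\cdot\log c=-\frac\theta N\sum_k|\log c_k|-L(c)$. Hence \eqref{eq:VI2} shows that $\log c_k\in L^1(\Omega)$, and in particular $c_k>0$ a.e.

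Put $p=\PP(\ell+\theta\log c)\in L^1(\Omega;T\Sigma)$ and
\[
J_k(\varphi)=\int_\Omega\gamma\nabla c_k\cdot\nabla\varphi+p_k\varphi\dx,\qquad\varphi\in H^1(\Omega)\cap L^\infty(\Omega).
\]
Fix $k$, $\delta>0$ and $\varphi\ge0$, and consider
\[
\zeta=-s\,\varphi\,\psi_\delta(c_k)\,\PP\mathbf e_k,\qquad\text{where }\PP\mathbf e_k=\mathbf e_k-\tfrac1N\mathbf 1 .
\]
This variation lowers $c_k$ and raises all other components. By \eqref{eq:cut}, $c+\zeta\in G$ for small $s>0$. Because $\sum_j\nabla c_j=0$, inequality \eqref{eq:VI2} becomes $J_k(\varphi\psi_\delta(c_k))\le0$. Using \eqref{eq:cut} once more, we arrive at
\[
\int_\Omega\psi_\delta(c_k)\big(\gamma\nabla c_k\cdot\nabla\varphi+p_k\varphi\big)\dx\le0 .
\]
Since $c_k>0$ a.e., letting $\delta\searrow0$ gives $J_k(\varphi)\le0$ for every $k$. On the other hand $\sum_kJ_k(\varphi)=0$, because $\sum_k\nabla c_k=0$ and $\sum_kp_k=0$. So $J_k(\varphi)=0$ for all $k$ and all $\varphi\ge0$. Splitting a general $\varphi$ into its positive and negative parts finishes the proof.
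\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
In view of Proposition \ref{prop:common}, we have to prove (iii) and the assertions on $c_k$. Fix $\tilde c\in H^1(\Omega;G)$ and take $\zeta=\tilde c-c_h$ in \eqref{eq:d2}. For every weight $\omega$,
\[
\int_{\Omega_T}\omega\Big(\gamma\nabla c_h:\nabla\tilde c-\gamma|\nabla c_h|^2+(g_h-w_h)\cdot(\tilde c-c_h)+L(\tilde c)-L(c_h)\Big)\dx\dt\ge0 .
\]
The functions $c_h$ are uniformly bounded and converge in $L^2(\Omega_T)$. Furthermore $g_h\to g$ in $L^1(\Omega_T)$, and $w_h$ and $\nabla c_h$ converge weakly in $L^2(\Omega_T)$. Thus the term with $-\gamma|\nabla c_h|^2$ is upper semicontinuous, and all other terms converge. After localization in time, \eqref{eq:VI} holds for a.e.\ $t$ with $c=c(t)$ and $\ell=g(t)-w(t)\in L^1(\Omega;\R^N)$.

Lemma \ref{lem:log} now gives the positivity of $c_k(t)$ and the integrability of $\log c_k(t)$. Its equation is (iii), since $\PP\nabla c=\nabla c$, $\PP w=w$ and $\PP W^{\mathrm{ch,log}}_{,c}(c)=\PP(\theta\log c+Ac)$.
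\end{proof}

\section{Conclusion}

Both existence theorems of \cite{HK13} follow from one time discretization of the original energy. The auxiliary constructions of that paper are replaced as follows:
\begin{itemize}
\item the fourth power of $\nabla u$, the viscosity in $c$ and the discrete chain rule, by the choice of the time increment in Lemma \ref{lem:step};
\item the $p$-Laplacian and the approximation of test functions, by the cutoff \eqref{eq:cut};
\item the smoothing of the logarithm and the reverse H\"older inequality, by the same cutoff in Lemma \ref{lem:log}.
\end{itemize}
The higher integrability of the strain and the $L^q$ bound for $\log c_k$ with $q>1$, which \cite{HK13} establishes along the way, are not part of the existence theorems and are not reproved here. The restriction $\mathbf\Gamma=\gamma\,\mathrm{Id}$ in the logarithmic case remains; it is needed only for the sign of the cutoff term in Lemma \ref{lem:log}.

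\end{document}
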